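\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cG{{\mathcal G}}
\def\STAB{{\rm STAB}}
\def\sm{\setminus}

\title{The clique-face property and quadratic toric ideals of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Ohsugi proved that the clique-face property is necessary for the toric ideal of a $(0,1)$-polytope to be quadratic. We prove that it is also sufficient for the stable set polytope of every perfect graph, and hence for every $2$-level $(0,1)$-polytope with a simple vertex. Both conditions hold exactly when the graph has no even antihole and no odd prism. This proves a conjecture of Ohsugi, Shibata and Tsuchiya. Their conjecture was known to follow from the Everett--Reed conjecture on perfectly contractile graphs. We show that the latter is false, by constructing a perfect graph on $24$ vertices with no antihole, no odd prism and no even pair.
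\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset{\mathbb R}^d$ be a lattice polytope with lattice points ${\bf a}_1,\dots,{\bf a}_n$. Its \emph{toric ideal} $I_P$, over a fixed field, is the ideal of polynomial relations among the monomials ${\bf t}^{{\bf a}_1}s,\dots,{\bf t}^{{\bf a}_n}s$. We call $I_P$ \emph{quadratic} if it has a (possibly empty) generating set of quadratic binomials. A binomial (up to a scalar), or a monomial, is \emph{indispensable} if it occurs in every binomial generating set. Following \cite{MO}, $P$ has the \emph{clique-face property} if any set of pairwise adjacent vertices of $P$ is the vertex set of a face.

The main theorem of Mori and Ohsugi \cite[Theorem 1.1]{MO} states that, when the edges of $P$ are primitive,
\begin{equation}\label{MOthm}
I_P\mbox{ is quadratic}\ \Longrightarrow\ P\mbox{ has the clique-face property}.
\end{equation}
The converse fails in general \cite[Example 3.1]{MO}. They proved it for edge polytopes and cut polytopes, where quadratic generation had already been characterized, and they expected it for stable set polytopes of perfect graphs, where it had not. Our aim is to strengthen \eqref{MOthm} to an equivalence for this last class.

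All graphs are finite and simple, and \emph{all subgraphs and paths are induced}. The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors of the stable sets of $G$. A \emph{hole} is an induced cycle of length $\ge4$, and an \emph{antihole} is the complement of a hole of length $\ge5$. A graph is \emph{perfect} if each of its subgraphs has chromatic number equal to its clique number $\omega$. By \cite{CRST}, this holds if and only if it has no odd hole and no odd antihole. A \emph{prism} consists of three disjoint paths $R_1,R_2,R_3$ of positive length, where $R_i$ has ends $a_i,b_i$ and the edges between $R_i$ and $R_j$ are exactly $a_ia_j$ and $b_ib_j$. It is \emph{odd} (\emph{even}) if all three paths have odd (even) length. In a graph without odd holes, every prism is odd or even.

Two nonadjacent vertices form an \emph{even pair} if no odd path joins them. A graph is \emph{perfectly contractile} \cite{B} if each of its subgraphs can be turned into a complete graph by repeatedly identifying the two vertices of an even pair. The following is recorded in \cite[Conjecture 4.11]{MO}.

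\begin{conjecture}\label{conj}
For a perfect graph $G$, these three conditions are equivalent:
\begin{itemize}
\item[(a)] $G$ is perfectly contractile;
\item[(b)] $I_{\STAB(G)}$ is quadratic;
\item[(c)] $G$ has no even antihole and no odd prism.
\end{itemize}
\end{conjecture}

The equivalence of (a) and (c) was conjectured by Everett and Reed in 1993 (see \cite{E}), and that of (b) and (c) by Ohsugi, Shibata and Tsuchiya \cite{OST}. Each of (a) and (b) implies (c) \cite{LMR,OST}. Maffray and Trotignon \cite{MT} proved (c) $\Rightarrow$ (a) for graphs without prisms. Even pairs are also known to exist in the non-complete perfect graphs satisfying (c) that have no hole of length $4$ \cite{M} or no balanced skew partition \cite{ACT}. Ohsugi and Tsuchiya \cite{OT} showed that the Everett--Reed conjecture would give (c) $\Rightarrow$ (b). The latter implication is known for dart-free, even prism-free, weakly chordal, Meyniel and perfectly orderable graphs \cite{OST,OT}. Our first main result needs no such restriction.

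\begin{thm}\label{main}
For a perfect graph $G$, these five conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $G$ has no even antihole and no odd prism;
\item[{\rm(ii)}] $I_{\STAB(G)}$ is quadratic;
\item[{\rm(iii)}] $\STAB(G)$ has the clique-face property;
\item[{\rm(iv)}] no monomial of degree $\ge3$ is indispensable for $I_{\STAB(G)}$;
\item[{\rm(v)}] no binomial of degree $\ge3$ is indispensable for $I_{\STAB(G)}$.
\end{itemize}
In particular, $I_{\STAB(G)}$ is quadratic for every perfectly contractile graph $G$.
\end{thm}

A polytope is \emph{$2$-level} if, for each facet, the vertices outside it lie in a single translate of its affine hull. A vertex of $P$ is \emph{simple} if it lies on exactly $\dim P$ edges. Theorem \ref{main} gives a converse of \eqref{MOthm} under purely geometric hypotheses.

\begin{cor}\label{twolevel}
Let $P$ be a $2$-level $(0,1)$-polytope with at least one simple vertex. Then $I_P$ is quadratic if and only if $P$ has the clique-face property.
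\end{cor}

The new implication in Theorem \ref{main} is (i) $\Rightarrow$ (ii), which we deduce from a theorem on colorings. A \emph{$k$-coloring} is a proper vertex coloring with colors from $\{1,\dots,k\}$. A \emph{Kempe change} swaps two colors on one component of the subgraph formed by the vertices of these two colors. Colorings are \emph{Kempe equivalent} if a sequence of Kempe changes joins them.

\begin{thm}\label{kempe}
If $G$ has no odd hole, no antihole and no odd prism, then, for every $k$, all $k$-colorings of $G$ are Kempe equivalent.
\end{thm}

Earlier cases of Theorem \ref{kempe} come from contracting even pairs. We add edges instead: we show that a minimal counterexample with an even prism could be replaced by a denser one on the same vertex set. Our second main result shows that even pairs alone cannot suffice.

\begin{thm}\label{counter}
There is a non-complete perfect graph on $24$ vertices with no antihole, no odd prism and no even pair. Hence the Everett--Reed conjecture is false.
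\end{thm}

Thus every implication in Conjecture \ref{conj} is decided: (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c), while (b) $\not\Rightarrow$ (a).

Section 2 gives ways of adding a vertex without creating a forbidden subgraph. Section 3 describes the structure around an even prism. In Section 4 we prove Theorem \ref{kempe}, Theorem \ref{main} and Corollary \ref{twolevel}. Section 5 proves Theorem \ref{counter}; from the earlier sections it needs only Lemma \ref{obs}.

\section{Graphs without odd holes, antiholes and odd prisms}

An \emph{obstruction} is an odd hole, an antihole or an odd prism. Let $\cG$ be the class of graphs with no obstruction. Its members are perfect \cite{CRST}.

We identify a vertex set with the subgraph it induces. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. Disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. Let $\Gamma(T)$ be the set of vertices complete to $T$. The words \emph{anticonnected}, \emph{anticomponent} and \emph{antipath} mean connected, component and path in the complement. A \emph{cutset} is a set whose deletion leaves at least two components. It is \emph{skew} if it is the union of two nonempty sets that are complete to each other.

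\begin{lemma}\label{obs}
Let $H$ be an obstruction and let $v\in H$.
\begin{itemize}
\item[{\rm(i)}] $H$ is connected and anticonnected, and no cutset of $H$ is skew or a clique.
\item[{\rm(ii)}] $N(v)$ is anticonnected, $H\sm N[v]$ is connected, and each has at least two vertices.
\item[{\rm(iii)}] Every vertex $u\ne v$ has a neighbor outside $N[v]$. In particular, only $v$ is complete to $N(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
All assertions except the one on skew cutsets are seen by inspection. In a hole of length $\ge5$, a skew cutset would be a path with two or three vertices, and deleting such a path leaves a path. Having a skew cutset is invariant under complementation, so antiholes have none. In a prism, a skew cutset $Z$ would either satisfy $v\in Z\subset N[v]$ for some $v$, or be a hole of length $4$. In the first case $H\sm Z$ is connected by (ii) and (iii). In the second, $H\sm Z$ is one of the three paths.
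\end{proof}

We use two known facts. The second is the form that the Roussel--Rubio lemma \cite{RR} takes in $\cG$.

\begin{prop}[{\cite[2.4]{CRST}, \cite[Lemma 2.2]{MT}}]\label{known}
Let $G\in\cG$.
\begin{itemize}
\item[{\rm(i)}] Let $P_1,P_2,P_3$ be disjoint paths, where $P_i$ has an end $b_i$ and $b_ib_j$ is the unique edge between $P_i$ and $P_j$. Any other vertex with a neighbor in each $P_i$ is adjacent to at least two of $b_1,b_2,b_3$.
\item[{\rm(ii)}] Let $T$ be anticonnected. Every odd path of length $\ge3$ in $G\sm T$ with both ends in $\Gamma(T)$ has an interior vertex in $\Gamma(T)$.
\end{itemize}
\end{prop}

\begin{definition}
For $G\in\cG$ and $Z\subset V(G)$, let $G_Z$ be obtained from $G$ by adding a vertex $t$ with $N(t)=Z$. We call $Z$ \emph{admissible} if $G_Z\in\cG$.
\end{definition}

Every obstruction in $G_Z$ contains $t$. The next lemma will be used to exclude odd prisms.

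\begin{lemma}\label{reroute}
Let $G\in\cG$, and let $R_1,R_2,R_3$ form an odd prism in $G_Z$ with $t\in R_1\sm\{b_1\}$. Then there is no connected set $F\subset V(G)\sm(R_2\cup R_3)$ that contains $b_1$ and a neighbor of $a_2$, and for which $F\sm\{b_1\}$ is anticomplete to $(R_2\cup R_3)\sm\{a_2,a_3\}$.
\end{lemma}

\begin{proof}
Otherwise, take a shortest path $P$ in $F$ from $b_1$ to a vertex $d$ with a neighbor in $\{a_2,a_3\}$. Note that $d\ne b_1$. If $d$ is adjacent to both, then $P,R_2,R_3$ form a prism of $G$, which is odd because $R_2$ is. If $d$ is adjacent to just one, say $a_2$, then $P\cup R_2$ and $P\cup R_3\cup\{a_2\}$ are holes of different parity. Both contradict $G\in\cG$.
\end{proof}

The prism case of the following proof is related to the lemma on snakes in \cite[Lemma 2.5]{MT}.

\begin{lemma}\label{adm}
Let $G\in\cG$.
\begin{itemize}
\item[{\rm(i)}] A set is admissible if and only if all of its anticomponents are.
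\item[{\rm(ii)}] If $T$ is nonempty and anticonnected, then $\Gamma(T)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X$ be an anticomponent of $Z$. By Lemma \ref{obs} (iii), an obstruction in $G_X$ avoids $Z\sm X$, so it is an obstruction in $G_Z$. Conversely, an obstruction in $G_Z$ meets only one anticomponent $X$ of $Z$ by Lemma \ref{obs} (ii), so it is an obstruction in $G_X$.

(ii) We use induction on $|T|$. Suppose that $H$ is an obstruction in $G_{\Gamma(T)}$. By Lemma \ref{obs} (iii), $H\cap T=\emptyset$. If $T=\{y\}$, then replacing $t$ with $y$ gives an obstruction in $G$.

Let $T=\{y,z\}$. By Proposition \ref{known} (ii), $H$ is not an odd hole. If $H$ is an antihole, then $H\sm\{t\}$ is an antipath with its interior in $\Gamma(T)$ and its ends outside $\Gamma(T)$. Joining the ends by an antipath with interior in $T$ gives an antihole of $G$. Hence $H$ is an odd prism and not an antihole. We label it so that $t\in R_1$. Since $R_1$ is odd, we may assume that either $t=a_1$, or $t$ is an interior vertex of $R_1$ not adjacent to $b_1$. Let $R$ be the component of $R_1\sm\{t\}$ containing $b_1$.

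Let $x\in\{y,z\}$. Lemma \ref{reroute}, applied to $(R_1\sm\{t\})\cup\{x\}$, shows that $x$ has a neighbor in $R_2\sm\{a_2\}$ or in $R_3\sm\{a_3\}$, say the former. Apply Proposition \ref{known} (i) to the paths
\[
R,\qquad R_2\sm\{a_2\},\qquad R_3\cup\bigl(R_1\sm(R\cup\{t\})\bigr).
\]
It follows that $x$ has two neighbors in $\{b_1,b_2,b_3\}$. So $y$ and $z$ have a common neighbor in this triangle. Common neighbors are adjacent to $t$, so $b_1$ is the only one, $t=a_1$, and $R_1$ has length $1$. After exchanging $y$ and $z$ if necessary, $y,b_2,b_3,z$ is a path. Both $a_2$ and $a_3$ are adjacent to its ends. As $G$ has no hole of length $5$, both $a_2b_2$ and $a_3b_3$ are edges. Then $H$ is the antihole on six vertices, a contradiction.

If $|T|\ge3$, choose $z\in T$ such that $T'=T\sm\{z\}$ is anticonnected. By induction $G_{\Gamma(T')}\in\cG$. Its new vertex $y$ is not adjacent to $z$, and the common neighbors of $y$ and $z$ form $\Gamma(T)$. The previous case, applied to this graph, completes the proof.
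\end{proof}

\begin{lemma}\label{contract}
Let $G\in\cG$, and let $D,Q,L$ be disjoint vertex sets with $D$ connected and anticomplete to $L$. Suppose that any two nonadjacent vertices of $Q$ are joined by an even path with interior in $D$. Then $G_Q$ has no obstruction contained in $Q\cup L\cup\{t\}$.
\end{lemma}

\begin{proof}
Let $H$ be such an obstruction. If $H$ is an odd hole, replace $t$ with the interior of an even path through $D$. This gives an odd hole of $G$.

Let $H$ be an odd prism, labeled so that $t\in R_1\sm\{b_1\}$. By Lemma \ref{obs} (ii), each vertex of $H\cap Q$ has a nonneighbor in $Q$, and hence a neighbor in $D$. Thus $(R_1\sm\{t\})\cup D$ contradicts Lemma \ref{reroute}.

Let $H$ be an antihole. Then $H\sm\{t\}$ is an antipath $q_0,q_1,\dots,q_m$ with $m\ge3$, ends in $L$ and interior in $Q$. Put $T=\{q_3,\dots,q_m\}$. Take an even path from $q_1$ to $q_2$ through $D$, and extend it by the edge $q_2q_0$. This odd path has its ends in $\Gamma(T)$. No interior vertex lies in $\Gamma(T)$, since $q_2$ is not adjacent to $q_3$ and $D$ is anticomplete to $q_m$. This contradicts Proposition \ref{known} (ii).
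\end{proof}

\section{Even prisms}

Throughout this section $G\in\cG$, so every prism of $G$ is even. A vertex outside a prism is \emph{major} for it if it has at least two neighbors in each triangle. The \emph{attachments} of a set $F$ in a set $K$ are the vertices of $K$ with a neighbor in $F$. A subset of a prism is \emph{local} if it lies in one of the three paths or in one of the two triangles.

\begin{prop}[{\cite[7.3 and 10.1]{CRST}}]\label{prism}
Let $R_1,R_2,R_3$ form a prism $K$ in $G$.
\begin{itemize}
\item[{\rm(i)}] If $Y$ is an anticonnected set of major vertices, then at least two vertices of each triangle are complete to $Y$.
\item[{\rm(ii)}] Let $F\subset V(G)\sm K$ be connected, with no major vertex and with a nonlocal set of attachments in $K$. Then $F$ contains a path $f_1,\dots,f_n$ satisfying one of the following, up to symmetry.
\begin{itemize}
\item[{\rm(P1)}] We have $n\ge2$, and the edges between the path and $K$ are exactly $f_1a_i$ and $f_nb_i$, where $i$ ranges over $\{2,3\}$ or over $\{1,2,3\}$.
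\item[{\rm(P2)}] The edges between the path and $R_2\cup R_3$ are exactly $f_1a_2$ and $f_1a_3$, and $f_n$ is the unique vertex of the path with a neighbor in $R_1\sm\{a_1\}$.
\end{itemize}
\end{itemize}
\end{prop}

In \cite[10.1]{CRST}, which is stated for all graphs without odd holes and odd antiholes, there is one more outcome: $f_1$ has two adjacent neighbors $s,s'$ in $R_1$, $f_n$ has two adjacent neighbors in $R_2$, and there are no other edges to $K$. This cannot occur in $\cG$. Indeed, $\{f_1,s,s'\}$ would form a prism with each triangle of $K$. The two parts of $R_1$ left after deleting the edge $ss'$ would be paths of these two prisms, and one of them is odd.

\begin{definition}[\cite{CRST}]
A \emph{hyperprism} consists of three disjoint nonempty \emph{strips} $S_i=A_i\sqcup C_i\sqcup B_i$ $(i=1,2,3)$ with the following properties.
\begin{itemize}
\item For $i\ne j$, $A_i$ is complete to $A_j$, $B_i$ is complete to $B_j$, and no other edges join $S_i$ and $S_j$.
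\item Each vertex of $S_i$ lies on a \emph{rung} of $S_i$, that is, a path from $A_i$ to $B_i$ with interior in $C_i$.
\end{itemize}
We put $A=\bigcup A_i$, $B=\bigcup B_i$ and $S=\bigcup S_i$. A prism formed by one rung of each strip is an \emph{instance}. A subset of $S$ is \emph{local} if it lies in one of $S_1,S_2,S_3,A,B$.
\end{definition}

Every prism is a hyperprism. All rungs are even, so $A$ is anticomplete to $B$. For the rest of this section we fix a hyperprism with $|S|$ maximum, and let $M$ be the set of vertices outside $S$ that are major for some instance.

The next two lemmas follow the arguments of \cite[proof of 10.6]{CRST} and \cite[Lemmas 3.1 and 3.3]{M}. We give proofs because those sources work under standing hypotheses that we do not have.

\begin{lemma}\label{regroup}
Suppose that each rung is colored red or blue, and that each color occurs in at least two strips. Then no path $F=(f_1,\dots,f_n)$ outside $S$, with $n\ge1$, satisfies either of the following. Here $a\in A$ and $b\in B$ denote the ends of a rung.
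\begin{itemize}
\item[$(\alpha)$] For each red rung, the edges between $F$ and $\{a,b\}$ are exactly $f_1a$ and $f_nb$. Each blue rung is anticomplete to $F$.
\item[$(\beta)$] There is exactly one edge between $F$ and each rung, namely $f_1a$ for a red rung and $f_nb$ for a blue rung.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $F$ exists. Then rungs with a common end have the same color. Let $R$ be a red rung with ends $a,b$, and $R'$ a blue rung with ends $a',b'$. We claim that they are disjoint and that the edges between them are exactly $aa'$ and $bb'$.

We may assume that both lie in $S_1$. There is no rung from $a$ to $b'$, so $R\sm\{b\}$ is disjoint from and anticomplete to $R'\sm\{a'\}$. The same holds for $R\sm\{a\}$ and $R'\sm\{b'\}$. Hence $R\cap R'=\emptyset$, and $aa'$ and $bb'$ are the only possible edges. By hypothesis, after exchanging $S_2$ and $S_3$ if necessary, $S_2$ has a red rung with ends $a_2,b_2$ and $S_3$ has a blue rung with ends $a_3,b_3$. Let $P$ be the path from $f_1$ to $a'$ on $F\cup\{b_2\}\cup R'$ in case $(\alpha)$, and on $F\cup R'$ in case $(\beta)$. If $aa'$ is not an edge, then $P\cup\{a_2\}$ and $P\cup\{a,a_3\}$ are holes of different parity. So $aa'$ is an edge. By symmetry, exchanging the colors in case $(\beta)$, so is $bb'$. This proves the claim.

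In case $(\alpha)$, take the union of $F$ and all red rungs as one strip, with $F$ in the interior of a rung. The blue rungs occur in at least two old strips, so they can be grouped into two further strips. In case $(\beta)$, take the union of $F$ and all blue rungs as one strip, with $f_1$ added to $A$, and group the red rungs into two further strips. By the claim we obtain a hyperprism on $S\cup F$, contrary to maximality.
\end{proof}

\begin{lemma}\label{hyper}
\begin{itemize}
\item[{\rm(i)}] Each anticomponent of $M$ is complete to at least two of $A_1,A_2,A_3$ and to at least two of $B_1,B_2,B_3$.
\item[{\rm(ii)}] Each component of $G\sm(S\cup M)$ has a local set of attachments in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{prism} (i), it suffices to show that each $v\in M$ is major for every instance. Otherwise, changing one rung at a time, we find instances $(R_1,R_2,R_3)$ and $K'=(R_1',R_2,R_3)$ such that $v$ is major only for the first. By symmetry, $v$ is adjacent to $a_1,a_2$ and not to $a_1',a_3$.

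If the neighbors of $v$ in $K'$ form a nonlocal set, then (P2) holds with $n=1$ and with the two triangles exchanged. Then $b_3$ is the only neighbor of $v$ in $R_3$, and $R_3\cup\{v,a_2\}$ is an odd hole. So this set is local. It contains $a_2$ and one of $b_2,b_3$, so it lies in $R_2$.

Call a rung red if $v$ is adjacent to both of its ends, and blue if $v$ has no neighbor in it. Then $R_1,R_2$ are red and $R_1',R_3$ are blue. Thus every rung $R$ forms an instance with a red rung and a blue rung. If $v$ is major for this instance, then $R$ is red. If not, the neighbors of $v$ in it form a local set, because (P2) requires neighbors in all three rungs; hence $R$ is blue. So $(\alpha)$ holds for $F=\{v\}$, contrary to Lemma \ref{regroup}.

(ii) Otherwise, let $F\subset V(G)\sm(S\cup M)$ be a minimal connected set with a nonlocal set of attachments. Call an instance \emph{active} if the attachments of $F$ in it form a nonlocal set. A nonlocal subset of $S$ contains two nonadjacent vertices in different strips, so there is an active instance. By minimality, $F$ is a path $f_1,\dots,f_n$, and $F$ itself satisfies (P1) or (P2), up to symmetry, for every active instance.

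\medskip\noindent
{\bf Case 1} (some instance satisfies (P2), and $F$ has an attachment in $R_1\sm\{b_1\}$){\bf .}
Replace $R_2$ with any rung $R_2'$ of $S_2$. The new instance is active. It does not satisfy (P1), since $R_3$ contains exactly one attachment. The attachments in $R_1$ do not consist of a single end, so $R_1$ keeps its role in (P2). Hence $f_1a_2'$ is the unique edge between $F$ and $R_2'$. The same argument applies to $S_3$. So we can add $f_1$ to $A_1$ and the rest of $F$ to $C_1$, contrary to maximality.

\medskip
From now on, whenever (P2) holds, the edges between $F$ and the instance are exactly $f_1a_2,f_1a_3,f_nb_1$. All prisms are even, so (P2) forces $n$ to be even, and (P1) forces $n$ to be odd. Fix an active instance $(R_1,R_2,R_3)$, labeled as in Proposition \ref{prism}.

\medskip\noindent
{\bf Case 2} ($n$ is odd){\bf .}
Call a rung red if it contains an attachment, and blue otherwise. Each red rung lies in an active instance with $R_2$ or $R_3$. By (P1), its edges to $F$ are exactly $f_1a$ and $f_nb$. If two strips have only red rungs, we can add $F$ to the third strip as a new rung. Otherwise $(\alpha)$ contradicts Lemma \ref{regroup}.

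\medskip\noindent
{\bf Case 3} ($n$ is even){\bf .}
Call a rung red or blue as in $(\beta)$. Then $R_1$ is blue and $R_2,R_3$ are red. Each rung of $S_2$ or $S_3$ forms an active instance with two of these three, so it is red or blue by (P2). If all of them are red, we can add $F$ to $S_1$ as in Case 1. Otherwise one of $S_2,S_3$ has a blue rung and the other has a red rung. Each rung of $S_1$ forms an active instance with these two, so it too is red or blue. Now $(\beta)$ contradicts Lemma \ref{regroup}.
\end{proof}

\section{Kempe equivalence and quadratic toric ideals}

\subsection{Minimal counterexamples}

Suppose that Theorem \ref{kempe} is false. Choose a counterexample $G\in\cG$ with as few vertices as possible and, subject to this, as many edges as possible. Put $V=V(G)$, and let $c,c'$ be $k$-colorings of $G$ that are not Kempe equivalent. We may replace either of them with an equivalent coloring; in particular, we may permute its colors. Minimality has two consequences.
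\begin{itemize}
\item[(M1)] If $I$ is a set of colors with $c^{-1}(I)\ne V$, then any proper recoloring of $c^{-1}(I)$ with colors from $I$ gives a coloring equivalent to $c$. The same holds for $c'$.
\item[(M2)] If $G^*\in\cG$ is obtained from $G$ by adding at least one edge, then all $k$-colorings of $G^*$ are Kempe equivalent as colorings of $G$.
\end{itemize}
For (M1), a Kempe change in $c^{-1}(I)$ with colors from $I$ is also one in $G$. For (M2), a two-colored component of $G^*$ is a union of two-colored components of $G$.

The next proof exchanges sets of color classes across a cutset. This idea goes back to Chv\'atal's star cutset lemma \cite{C}, and is used for skew cutsets in \cite[Section 4]{CRST}. We combine it with (M2).

\begin{lemma}\label{skew}
Let $V=X\sqcup Y\sqcup F_1\sqcup F_2$, where $X,Y$ are nonempty and complete to each other, $F_1$ is anticomplete to $F_2$, and $X\cup Y$ is admissible. Then, for some $i$, the set $X\cup Y\cup F_i$ has a partition into sets $X^*\supset X$ and $Y^*\supset Y$ that are complete to each other.
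\end{lemma}

\begin{proof}
By Lemma \ref{adm} (i), $X$ is admissible. Put $J=c(X)$. Add to the subgraph $c^{-1}(J)$ a clique of $|J|-\omega(X)$ new vertices, complete to $X$ and with no other neighbors. By Lemma \ref{obs} (iii), an obstruction uses at most one new vertex, so the resulting graph is in $\cG$. Its clique number is at most $|J|$, so it can be colored from $J$. Such a coloring uses exactly $\omega(X)$ colors on $X$. Since $c^{-1}(J)$ avoids $Y$, (M1) applies. Treating $c'$ in the same way, we may assume that $c(X)=c'(X)=I$.

Put
\[
X_1=X\cup(F_1\cap c^{-1}(I)),\qquad X_2=X\cup(F_2\cap c'^{-1}(I)),\qquad Y_i=Y\cup(F_i\sm X_i).
\]
No clique meets both $F_1$ and $F_2$. Hence $\omega(X_1\cup X_2)\le|I|$ and $\omega(Y_1\cup Y_2)\le k-|I|$. As $G$ is perfect, it has a $k$-coloring $c''$ with $c''^{-1}(I)=X_1\cup X_2$.

Let $G^i$ be obtained from $G$ by making $X_i$ complete to $Y_i$. Then $c,c''$ are colorings of $G^1$, and $c',c''$ are colorings of $G^2$. We show that $G^1,G^2\in\cG$. Then (M2) gives $G^i=G$ for some $i$, which is the assertion.

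Suppose that $H$ is an obstruction in $G^1$. It contains a new edge, so it meets $X_1$, $Y_1$ and $F_1$. Being anticonnected, it also meets $F_2$. Thus $H\cap(X\cup Y)$ is a cutset of $H$. It is not skew, so by symmetry we may assume that $H\cap Y=\emptyset$. Choose $y\in H\cap Y_1$. Then $y\in F_1$, and $y$ is complete to $X$ in $G^1$. Since $\{y\}\cup(H\cap X)$ is not a skew cutset of $H$, we have $H\cap F_1=\{y\}$. Replacing $y$ with $t$ now gives an obstruction in $G_{X\cup Y}$, a contradiction. The proof for $G^2$ is the same.
\end{proof}

The partition in the next lemma is a variant of the $2$-amalgam of Cornu\'ejols and Cunningham \cite{CC}. Its notation is independent of Section 3.

\begin{lemma}\label{join}
There is no partition $V=V_1\sqcup V_2$, with $V_i=A_i\sqcup B_i\sqcup D_i\sqcup M_i$, such that
\begin{itemize}
\item[{\rm(i)}] $A_1$ is complete to $A_2$, $B_1$ to $B_2$, $M_1$ to $V_2$ and $M_2$ to $V_1$, and no other edges join $V_1$ and $V_2$;
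\item[{\rm(ii)}] for $i=1,2$, there is an even path $P_i$ from $A_i$ to $B_i$ with interior in $D_i$.
\end{itemize}
Here $M_1$ and $M_2$ may be empty.
\end{lemma}

\begin{proof}
Suppose that there is one. Any path from $A_i$ to $B_i$ with interior in $D_i$ forms a hole with $P_{3-i}$, and so is even. In particular, $A_i$ is anticomplete to $B_i$. Let $G^1$ be obtained from $G$ by making $A_1$ complete to $B_2$, let $G^2$ be obtained by making $A_2$ complete to $B_1$, and let $G^{12}$ be obtained by doing both.

\medskip\noindent
\emph{Claim.} The graphs $G^1$, $G^2$ and $G^{12}$ belong to $\cG$.

\medskip
By symmetry, suppose that $H$ is an obstruction in $G^2$ or $G^{12}$. It contains a new edge. Put $W_i=V_i\sm D_i$. We first show that, for some $i$, the set $H\cap V_i$ is complete to $W_{3-i}$ in the enlarged graph.

In $G^{12}$, the sets $W_1$ and $W_2$ are complete to each other and $H$ meets both. Since $H$ has no skew cutset, it avoids $D_1$ or $D_2$, as required. In $G^2$, put $X_1=B_1\cup M_1$ and $X_2=A_2\cup M_2$. Then $X_i$ is complete to $W_{3-i}$, and $H$ meets both $X_1$ and $X_2$. Suppose that $H$ meets both $V_1\sm X_1$ and $V_2\sm X_2$. If $H$ meets some $D_i$, then $H\cap(W_i\cup X_{3-i})$ is a skew cutset. If not, then $H\cap(X_1\cup X_2)$ is a skew cutset, separating $H\cap A_1$ from $H\cap B_2$. So $H\cap V_i\subset X_i$ for some $i$, as required.

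Say that $H\cap V_2$ is complete to $W_1$; the other case is treated identically. As $H$ is anticonnected, it meets $D_1$. Let $t\in A_2\cup B_2$ be an end of a new edge of $H$. Then $H\cap V_2=\{t\}$, for otherwise $H\sm(D_1\cup\{t\})$ is a skew cutset. The neighbors of $t$ in $V_1$ form the set $W_1$. In $G$, any two nonadjacent vertices of $W_1$ are joined by an even path whose interior is $P_2$ or an end of $P_2$. This contradicts Lemma \ref{contract} with $(D,Q,L)=(P_2,W_1,D_1)$, and proves the claim.

\medskip
Suppose that there are colors $\alpha\in c(A_1)\cap c(B_2)$ and $\beta\in c(A_2)\cap c(B_1)$. Neither occurs on $M_1\cup M_2$. Moreover, $\alpha$ does not occur on $A_2\cup B_1$, and $\beta$ does not occur on $A_1\cup B_2$. A shortest path colored $\alpha,\beta$ from $A_1\cup A_2$ to $B_1\cup B_2$ would therefore be an odd path from some $A_i$ to $B_i$ with interior in $D_i$. So no such path exists. Swap $\alpha$ and $\beta$ on all two-colored components that meet $A_1\cup A_2$. This decreases $|c(A_1)\cap c(B_2)|$. Repeating, we may assume that $c$ is a coloring of $G^1$ or of $G^2$, and likewise for $c'$.

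By (M2), one of $c,c'$ colors $G^1$ and the other colors $G^2$. No clique of $G^{12}$ meets both $A_1$ and $B_1$, so each is a clique of $G^1$ or of $G^2$. Hence the perfect graph $G^{12}$ has a $k$-coloring. By (M2) it is equivalent to both $c$ and $c'$, a contradiction.
\end{proof}

Graphs without prisms are covered by earlier work.

\begin{prop}[{\cite[Corollary 1.5]{MT}, \cite{B}}]\label{artemis}
A graph in $\cG$ with no prism is perfectly contractile. For every $k$, all $k$-colorings of a perfectly contractile graph are Kempe equivalent.
\end{prop}

\begin{proof}[Proof of Theorem \ref{kempe}]
By Proposition \ref{artemis}, the minimal counterexample $G$ has a prism. Choose a hyperprism with $|S|$ maximum, and use the notation of Section 3. We shall construct a partition forbidden by Lemma \ref{join}.

Let $E_A$ be the union of the components of $G\sm(S\cup M)$ whose attachments in $S$ all lie in $A$. Let $E_B$ be the union of the remaining components whose attachments all lie in $B$. By Lemma \ref{hyper} (ii), every other component has its attachments in exactly one strip. Let $\widetilde S_i$ be the union of $S_i$ and those other components that attach to it. Then:
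\begin{itemize}
\item[$(\dagger)$] In $G\sm M$, an edge leaving $\widetilde S_i$ goes from $A_i$ to $A\cup E_A$ or from $B_i$ to $B\cup E_B$. An edge leaving $E_A$ ends in $A$, and an edge leaving $E_B$ ends in $B$.
\end{itemize}

\medskip\noindent
\emph{Claim 1.} Each anticomponent $Y$ of $M$ is complete to at least two of $\widetilde S_1,\widetilde S_2,\widetilde S_3$.

\medskip
Put $X=\Gamma(Y)$ and $T=X\cap(A\cup B)$. By Lemma \ref{hyper} (i), $T$ contains two of the $A_i$ and two of the $B_i$. So $T$ is anticonnected and $Y\subset\Gamma(T)\subset M$. In particular, $Y$ is an anticomponent of $\Gamma(T)$. By Lemma \ref{adm}, the sets $X$, $Y$ and $X\cup Y$ are admissible. No vertex outside $X\cup Y$ is complete to $Y$. None is complete to $X$ either, because $\Gamma(X)\subset M\subset X\cup Y$. Hence Lemma \ref{skew} shows that $G\sm(X\cup Y)$ has at most one component.

Suppose that this component meets two of the $\widetilde S_i$. Take a shortest path in it that joins two of these sets. By $(\dagger)$, its ends lie in $A_i$ and $A_j$, or in $B_i$ and $B_j$, with $i\ne j$. But $X$ contains one of $A_i,A_j$ and one of $B_i,B_j$. This proves Claim 1.

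\medskip
We can therefore write $M=M_1\sqcup M_2\sqcup M_3$, where $M_i$ is a union of anticomponents of $M$ and is complete to $\widetilde S_j$ for $j\ne i$. The three sets $A_i\cup M_i$ are pairwise complete, and so are the three sets $B_i\cup M_i$.

\medskip\noindent
\emph{Claim 2.} The sets $A\cup M$ and $B\cup M$ are admissible.

\medskip
We treat $A\cup M$; the proof for $B\cup M$ is the same. Let $H$ be an obstruction in $G_{A\cup M}$, and put $Q=H\cap(A\cup M)$ and $L=H\sm(Q\cup\{t\})$. By Lemma \ref{obs} (ii), $L$ is connected and we may assume that $Q\subset A_1\cup M_1$. Fix $a_2\in A_2$, which is complete to $Q$. By $(\dagger)$, either $L\subset E_A$ or $L\cap E_A=\emptyset$.

Suppose that $L\subset E_A$. The set $D=C_1\cup B$ is connected and anticomplete to $L\cup\{a_2\}$, and each vertex of $Q$ has a neighbor in it. A path through $D$ between nonadjacent vertices of $Q$ forms a hole with $a_2$, and so is even. This contradicts Lemma \ref{contract}.

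Suppose that $L\cap E_A=\emptyset$. Some $w\in L$ is adjacent to $a_2$, since otherwise replacing $t$ with $a_2$ gives an obstruction in $G$. By $(\dagger)$, $w\in\widetilde S_2\sm(A_2\cup B_2)$, so $w$ is complete to $M_1$. By Lemma \ref{obs} (iii), $w$ is not complete to $Q$, so $Q$ contains a vertex of $A_1$. By the same lemma this vertex has a neighbor in $L$, which lies in $\widetilde S_1$. Thus the connected set $L$ meets $\widetilde S_1$ and $\widetilde S_2$ and avoids $A\cup M$. By $(\dagger)$, it meets $B_1$ and $B_2$. Since $H\cap A_2=\emptyset$, the set $H\cap(B\cup M)$ separates $w$ from $t$ in $H$. It is then a skew cutset, a contradiction. This proves Claim 2.

\medskip
Apply Lemma \ref{skew} with $X=A_1\cup M_1$, $Y=(A\cup M)\sm X$, $F_1=E_A$, and $F_2$ the set of remaining vertices. The set $F_2$ contains $B$, whose vertices are complete to neither $X$ nor $Y$. So the conclusion holds for $F_1$. That is, $E_A=E_A'\sqcup E_A''$, where
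\[
A_1\cup M_1\cup E_A'\quad\mbox{is complete to}\quad A_2\cup A_3\cup M_2\cup M_3\cup E_A''.
\]
Partition $E_B=E_B'\sqcup E_B''$ in the same way. Let $V_1$ and $V_2$ be the unions of the rows of the array
\[
\begin{array}{llll}
A_1\cup E_A', & B_1\cup E_B', & \widetilde S_1\sm(A\cup B), & M_1,\\[2pt]
A_2\cup A_3\cup E_A'',\quad & B_2\cup B_3\cup E_B'',\quad & (\widetilde S_2\cup\widetilde S_3)\sm(A\cup B),\quad & M_2\cup M_3.
\end{array}
\]
By $(\dagger)$ and the choice of the $M_i$, these sets satisfy condition (i) of Lemma \ref{join}. A rung of $S_1$ and a rung of $S_2$ give condition (ii). This contradiction completes the proof.
\end{proof}

\subsection{Stable set polytopes}

A \emph{replication} of a graph is obtained by replacing each vertex with a possibly empty clique, the cliques of adjacent vertices being complete to each other. Colorings and toric ideals are linked as follows.

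\begin{prop}[{\cite[Theorem 1.1]{OT}}]\label{OTprop}
The ideal $I_{\STAB(G)}$ is quadratic if and only if, for every replication $G'$ of $G$ and every $k$, all $k$-colorings of $G'$ are Kempe equivalent.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). As $G$ is perfect, $G\in\cG$. By Lemma \ref{obs} (iii), an obstruction in a replication of $G$ uses at most one copy of each vertex. So every replication lies in $\cG$, and (ii) follows from Theorem \ref{kempe} and Proposition \ref{OTprop}.

The remaining implications are known for all graphs. We have (ii) $\Rightarrow$ (iii) by \eqref{MOthm}, and (iii) $\Rightarrow$ (iv) by \cite[Theorem 1.3 and Section 4.3]{MO}. The monomials of an indispensable binomial are indispensable, so (iv) $\Rightarrow$ (v). An even antihole or an odd prism gives an indispensable binomial of degree $\ge3$; see the proof of \cite[Proposition 4.12]{MO}, which rests on \cite{MOS,OST}. Hence (v) $\Rightarrow$ (i).

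Finally, perfectly contractile graphs are perfect and satisfy (i) \cite{B,LMR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twolevel}]
A $2$-level polytope with a simple vertex is affinely isomorphic to the stable set polytope of a perfect graph \cite[Lemma 11]{BFF}. The lattice points of a $(0,1)$-polytope are its vertices, so its toric ideal depends only on their affine dependencies. The clique-face property is also affinely invariant. Now apply Theorem \ref{main}.
\end{proof}

\section{A quadratic toric ideal without even pairs}

Consider the prism whose three paths have length $2$. Its only even pairs are the ends of these paths. We combine three copies of it, each with a triangle vertex deleted, so that every copy destroys an even pair of each of the other two.

\begin{example}\label{graph}
For $i\in{\mathbb Z}/3{\mathbb Z}$, let $U_i=\{u_i,v_i,w_i\}$ and $L_i=\{p_i,q_i,x_i,y_i,z_i\}$, and put $J_i=U_i\cup L_i$. Let $G$ be the graph on $J_0\cup J_1\cup J_2$ defined as follows. The edges inside $J_i$ are
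\[
u_iv_i,\quad u_ip_i,\quad p_ix_i,\quad v_iq_i,\quad q_iy_i,\quad w_iz_i,\quad x_iy_i,\quad y_iz_i,\quad z_ix_i.
\]
For $i\ne j$:
\begin{itemize}
\item $U_i$ is complete to $U_j$, and $L_i$ is anticomplete to $L_j$;
\item all edges between $L_i$ and $U_j$ are present, except for $x_iw_{i+1}$ and $y_iw_{i-1}$.
\end{itemize}
If $j\ne i$ and $t\in L_j$ is adjacent to $w_i$, then $t$ is complete to $U_i$. In this case $J_i\cup\{t\}$ is the even prism with paths $(u_i,p_i,x_i)$, $(v_i,q_i,y_i)$ and $(t,w_i,z_i)$. One can always take $t=z_{i+1}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{counter}]
We first show that the graph $G$ of Example \ref{graph} lies in $\cG$, and hence is perfect. The prism $J_i\cup\{t\}$ has no obstruction: its holes have length $6$, its degrees are at most $3$, and it contains no other prism. So it suffices to show that any obstruction $H$ of $G$ would lie in one of these prisms.

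\medskip\noindent
{\bf Case 1} ($H\subset L_i\cup U_0\cup U_1\cup U_2$ for some $i$){\bf .}
By Lemma \ref{obs} (ii), each vertex of $H$ has at least two nonneighbors in $H$. Let $j\ne i$. The only possible nonneighbor of $u_j$ or $v_j$ is $w_j$, so $u_j,v_j\notin H$. Then $w_j$ has only one possible nonneighbor, so $w_j\notin H$. Hence $H\subset J_i$.

\medskip\noindent
{\bf Case 2} ($H$ meets at least two of $L_0,L_1,L_2$){\bf .}
The set $Q=H\cap(U_0\cup U_1\cup U_2)$ is a cutset of $H$. It is not skew, so $Q\subset U_i$ for some $i$. Since $H$ has no clique cutset and $u_iv_i$ is an edge, each component of $H\sm Q$ contains a neighbor of $w_i$. A component lying in some $L_j$ with $j\ne i$ therefore contains a vertex $t$ complete to $U_i$. This component equals $\{t\}$, for otherwise $Q\cup\{t\}$ is a skew cutset. By Lemma \ref{obs} (iii), there is only one such component. Hence $H\subset J_i\cup\{t\}$.

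\medskip
It remains to join every pair of nonadjacent vertices by an odd path. There are four kinds of pairs.
\begin{itemize}
\item Let $\ell\in L_i$ and $\ell'\in L_j$ with $i\ne j$. Choose a nonneighbor $s\in\{u_i,v_i\}$ of $\ell$ and a nonneighbor $s'\in\{u_j,v_j\}$ of $\ell'$. Then $(\ell,s',s,\ell')$ is a path.
\item The other nonadjacent pairs that meet two of the $J_i$ are the ends of the paths
\[
(x_i,u_{i+1},u_i,w_{i+1})\quad\mbox{and}\quad(y_i,u_{i-1},u_i,w_{i-1}).
\]
\item The pairs $\{u_i,x_i\}$ and $\{v_i,y_i\}$ are the ends of the paths
\[
(u_i,w_{i+1},z_i,x_i)\quad\mbox{and}\quad(v_i,w_{i-1},z_i,y_i).
\]
\item Any other two nonadjacent vertices of $J_i$ lie on different paths of the prism $J_i\cup\{z_{i+1}\}$. Write these paths as $(a_r,m_r,b_r)$ for $r=1,2,3$. Up to a symmetry of the prism, the two vertices are the ends of one of
\[
(a_1,m_1,b_1,b_2),\qquad(m_1,a_1,a_2,m_2),\qquad(a_1,a_3,m_3,b_3,b_2,m_2).
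\]
\end{itemize}
Thus $G$ has no even pair. Since it is not complete, it is not perfectly contractile.
\end{proof}

\begin{Remark}
By Theorem \ref{main}, the stable set polytope of this graph has a quadratic toric ideal and the clique-face property. By Proposition \ref{OTprop}, the graph also disproves \cite[Conjecture 1.6]{OT}, which proposed to characterize perfectly contractile graphs by Kempe equivalence in all replications.
\end{Remark}

\end{document}
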